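# Exact formulas for both quantization dimensions of every real order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $n$-th quantization error of order $r$ up to the factor $60\max\{1,r\}$, for every $n$, every real $r$, and every compactly supported probability measure on a metric space. This gives one exact formula for the lower and upper quantization dimensions. It includes order zero without a Frostman condition, and the critical negative order. In $\mathbb R^d$ it turns the bounds of Kesseböhmer, Niemann and Zhu into equalities and characterises when the quantization dimension exists. We also answer a question of Graf and Luschgy on the geometric mean error for all distributions with a logarithmic moment.

## 1. Introduction

Let $\nu$ be a Borel probability measure on a metric space $(X,\mathsf d)$, carried by a compact set $S$. Fix $r\in\mathbb R$ and put
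$$\phi(t)=t^r/r\quad(r\ne0),\qquad \phi(t)=\log t\quad(r=0).$$
Extend $\phi$ by continuity to a strictly increasing function on $[0,\infty]$. For $f\ge0$ let $\|f\|_r=\phi^{-1}\big(\int\phi(f)\,d\nu\big)$. The $n$-th quantization error of order $r$ is
$$e_n=e_{n,r}(\nu)=\inf\{\|\mathsf d(\cdot,A)\|_r:\ A\subset X,\ 1\le\#A\le n\}.$$
With the convention $1/\log 0=0$, the quantization dimensions are
$$\underline D_r=\liminf_{n\to\infty}\frac{\log n}{-\log e_n},\qquad \overline D_r=\limsup_{n\to\infty}\frac{\log n}{-\log e_n}.$$
If they agree, we say that $D_r$ exists.

### 1.1 Previous results

Let $X=\mathbb R^d$ and $\nu((0,1]^d)=1$. Let $\mathcal D_j$ be the family of dyadic subcubes $Q$ of $(0,1]^d$ with side $|Q|=2^{-j}$, and put
$$\dim_\infty\nu=\liminf_{j\to\infty}\ -\tfrac1j\log_2\max_{Q\in\mathcal D_j}\nu(Q).$$
For $r>-\dim_\infty\nu$ define
$$w(Q)=\nu(Q)|Q|^r,\qquad \mathfrak J(Q)=\max\{w(Q'):Q'\subset Q\text{ dyadic}\}.$$
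Let $M(t)$ be the least cardinality of a partition of $(0,1]^d$ into dyadic cubes with $\mathfrak J<t$. The *partition entropies* $\underline h_r,\overline h_r$ are the lower and upper limits of $\log M(t)/\log(1/t)$ as $t\downarrow0$. Further, let
$$q_r=\inf\Big\{q>0:\sum_Q\mathfrak J(Q)^q<\infty\Big\},\qquad 
\underline F_r=\sup_{\alpha>0}\liminf_{j\to\infty}\frac{\log_2^+\#\{Q\in\mathcal D_j:\mathfrak J(Q)\ge2^{-\alpha j}\}}{\alpha j}.$$
Then $\underline F_r\le\underline h_r\le\overline h_r=q_r$ by [KN2]. Write $\Delta_r(x)=rx/(1-x)$. The best results known to us are the following.

1. For $r>0$, Kesseböhmer, Niemann and Zhu [KNZ] proved $\overline D_r=\Delta_r(q_r)$ and $\Delta_r(\underline F_r)\le\underline D_r\le\Delta_r(\underline h_r)$.

2. For $-\dim_\infty\nu<r<0$, Kesseböhmer and Niemann [KN1, Theorem 1.5] proved $\underline D_r=\Delta_r(q_r)$. Assuming $\underline F_r>1$, they also proved $\Delta_r(\underline h_r)\le\overline D_r\le\Delta_r(\underline F_r)$. They use $\lim_{\varepsilon\downarrow0}\underline h_{r-\varepsilon}$ in place of $\underline h_r$; Section 4 shows that this is the same number.

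3. For $r=0$, [KN1] finds $D_0$ under a differentiability assumption. This was improved in [KN3]: if $\dim_\infty\nu>0$, then $\underline D_0,\overline D_0$ are the lower and upper limits of $\log_2(1/t)/\mathcal L(t)$. Here $\mathcal L(t)$ is the $\nu$-mean generation at which the dyadic mass first drops below $t$. As shown there, this formula can fail when $\dim_\infty\nu=0$.

4. The critical order $r=-\dim_\infty\nu$ is left open in [KN1, Remark 1.9].

5. Let $\nu$ have a density $g$ on a cube, and let $-d<r\le0$. The sharp asymptotics of $e_{n,r}$ are found in [KN1, Theorem 1.3] when $g\in L^q$ for some $q>d/(d+r)$. For $r=0$ this answers, for such densities, a question of Graf and Luschgy [GL2], who had proved the upper bound.

### 1.2 New results

Return to a general metric space. Balls are closed and come with a specified centre and radius. Define the truncated potential
$$W(a,t)=\int_0^t\nu(B(a,u))\,u^{r-1}\,du=\int_{B(a,t)}\big[\phi(t)-\phi(\mathsf d(x,a))\big]\,d\nu(x).\tag{1}$$
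Given $\lambda>0$, call $B(a,t)$ *heavy* if $W(a,t)>\lambda$. With $\inf\emptyset=\infty$, put
$$\rho_\lambda(x)=\inf\{t>0:\ x\text{ lies in a heavy ball of radius }t\},\qquad R(\lambda)=\|\rho_\lambda\|_r .$$

**Theorem A.** *Define $E_n$ by*
$$\phi(E_n)=\sup_{\lambda>0}\big[\phi(R(\lambda))-n\lambda\big].$$
*Then for every $r\in\mathbb R$ and every $n\ge1$,*
$$E_n\le e_n\le60\max\{1,r\}\,E_n .$$

**Theorem B.** *Let $r\in\mathbb R$.*

*(a) If $r<0$ and $\sup_a\int\mathsf d(x,a)^r\,d\nu(x)=\infty$, then all $e_n$ vanish and $D_r=0$. In every other case,*
$$\underline D_r=\liminf_{\lambda\downarrow0}\frac{\log\lambda}{\log R(\lambda)}-r,\qquad 
\overline D_r=\limsup_{\lambda\downarrow0}\frac{\log\lambda}{\log R(\lambda)}-r .$$

*(b) Let $\kappa>\max\{0,-r\}$. Put $\gamma=\kappa(1+r/\kappa)^{(\kappa+r)/r}$, with $\gamma=\kappa\mathrm e$ if $r=0$, and put $\Theta(\lambda)=R(\lambda)^{\kappa+r}/(\gamma\lambda)$. Then*
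$$\liminf_{\lambda\downarrow0}\Theta(\lambda)\le\liminf_{n\to\infty}ne_n^\kappa\le(60\max\{1,r\})^\kappa\liminf_{\lambda\downarrow0}\Theta(\lambda).$$
*The same holds with $\limsup$ throughout.*

Part (a) covers order zero for all compactly supported measures, and it covers the critical order. Part (b) gives necessary and sufficient conditions for each quantization coefficient to be positive or finite.

The next theorem closes the gaps in items 1 and 2 and removes the assumption $\underline F_r>1$.

**Theorem C.** *Let $\nu$ be a probability measure on $(0,1]^d\subset\mathbb R^d$. Then*
$$\underline D_r=\frac{r\underline h_r}{1-\underline h_r},\qquad \overline D_r=\frac{r\overline h_r}{1-\overline h_r}\qquad(r>0),$$
$$\underline D_r=\frac{r\overline h_r}{1-\overline h_r},\qquad \overline D_r=\frac{r\underline h_r}{1-\underline h_r}\qquad(-\dim_\infty\nu<r<0).$$
*In the second range, $\underline h_r>1$ always. In both ranges, $D_r$ exists if and only if $\underline h_r=\overline h_r$.*

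The last theorem improves item 5 and does not require compact support. Fix a norm $|\cdot|$ on $\mathbb R^d$ and let $\Lambda$ be Lebesgue measure. Let $\mathfrak c_r$ be the limit of $n^{1/d}e_{n,r}$ for the uniform distribution on the unit cube. Put $H(\nu)=\int g\log g\,d\Lambda$ if $\nu=g\Lambda$, and $H(\nu)=+\infty$ if $\nu$ is not absolutely continuous.

**Theorem D.** *Let $\nu$ be a Borel probability measure on $\mathbb R^d$.*

*(a) If $\int\log(1+|x|)\,d\nu<\infty$, then $H(\nu)\in(-\infty,\infty]$ and*
$$\lim_{n\to\infty} n^{1/d}e_{n,0}(\nu)=\mathfrak c_0\exp(-H(\nu)/d).$$

*(b) Let $-d<r<0$, $p=d/(d+r)$ and $\nu=g\Lambda$. If the Lorentz norm $\|g\|_{p,1}=\int_0^\infty\Lambda\{g>y\}^{1/p}\,dy$ is finite, then*
$$\lim_{n\to\infty} n^{1/d}e_{n,r}(\nu)=\mathfrak c_r\|g\|_{L^p}^{1/r}.$$
*If $g\in L^p$ but $\|g\|_{p,1}=\infty$, this formula fails for the symmetric decreasing rearrangement of $g$.*

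The moment condition in (a) is minimal: without it, $\int\log^+\mathsf d(x,A)\,d\nu=\infty$ for every finite $A$.

### 1.3 Sources of the method

The proof of Theorem A adapts ideas from approximation algorithms for facility location. For $r=1$ on a finite space, the solution $t$ of $W(a,t)=\lambda$ is the radius of Mettu and Plaxton [MP], who also introduced greedy selection by this radius. These radii were used in [BCIS] to estimate the facility location cost.

The Lagrangian approach and the rounding in Lemma 3 are due to Jain and Vazirani [JV]; see also [ARS] and [CKP]. The counting of nearby cubes in Section 4 follows [KN1].

The proofs of Theorems A–C are self-contained. Theorem D uses the case of bounded, compactly supported densities from [KN1].

## 2. Proof of Theorem A

Put $C=20\max\{1,r\}$, $\mathsf d(x,\emptyset)=\infty$ and $e_0=\infty$. For $c>0$ we have
$$\|cf\|_r=c\|f\|_r,\qquad \phi(cu)-\phi(cv)=c^r\big(\phi(u)-\phi(v)\big).$$
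Enlarging the radius of a heavy ball keeps it heavy. Hence $\rho_\lambda$ is either identically $\infty$, or finite and 1-Lipschitz.

**Lemma 1.** *If $r<0$, then $e_m^r\le me_1^r$. For any $r$, if $e_1>0$, then $\inf_{m\ge1}\phi(e_m)/m>-\infty$.*

*Proof.* For $r>0$ there is nothing to prove. For $r<0$ use $\mathsf d(x,A)^r\le\sum_{a\in A}\mathsf d(x,a)^r$. For $r=0$ use
$$-\log\mathsf d(x,A)\le\sum_{a\in A}\log^+(1/\mathsf d(x,a)).$$
The integral of a summand is $0$ if $\mathsf d(a,S)\ge1$. Otherwise it is at most $\log(1+\operatorname{diam}S)-\log e_1$. ∎

**Proposition 2.** *For every $\lambda>0$,*
$$\inf_{m\ge0}\big[\phi(e_m/C)+\lambda m\big]\ \le\ \phi(R(\lambda))\ \le\ \inf_{m\ge0}\big[\phi(e_m)+\lambda m\big].\tag{2}$$

*Proof.* Write $\rho=\rho_\lambda$.

**The right inequality.** For $a\in X$ put
$$t_a=\inf\{t>0:W(a,t)>\lambda\},\qquad f_a(x)=\int_0^{t_a}\mathbf 1\{\mathsf d(x,a)\le u\}\,u^{r-1}\,du .$$
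By Tonelli's theorem and monotone convergence, $\int f_a\,d\nu\le\lambda$. Also $\rho(x)\le\max\{\mathsf d(x,a),t_a\}$. So $\phi(\rho(x))\le\phi(\mathsf d(x,a))+f_a(x)$ wherever $f_a(x)<\infty$. For every finite nonempty $A$ we obtain
$$\phi(\rho(x))\le\phi(\mathsf d(x,A))+\sum_{a\in A}f_a(x)\qquad\nu\text{-a.e.}$$
Integrate and take the infimum over $A$. The case $m=0$ is trivial.

**The left inequality.** If $\rho\equiv\infty$, take $m=0$. Otherwise fix $\delta>0$ and put
$$\sigma=\rho+\delta,\qquad K=17\max\{1,r\},\qquad c=1-6/K .$$

*Step 1: a net.* Successively choose $x_i$ minimising $\sigma$ on the compact set
$$S_i=\{x\in S:\ \mathsf d(x,x_j)\ge K\sigma(x)\text{ for all }j<i\},$$
as long as this set is nonempty. The numbers $\sigma_i=\sigma(x_i)$ are nondecreasing, so
$$\mathsf d(x_i,x_j)\ge K\max\{\sigma_i,\sigma_j\}\ge K\delta\qquad(i\ne j).$$
The process therefore stops after some finite number $m$ of steps. Since $K>12$, the sets $U_i=S\cap B(x_i,6\sigma_i)$ are disjoint.

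Each $x\in S$ lies in some $S_j\setminus S_{j+1}$, and then
$$\sigma_j\le\sigma(x),\qquad \mathsf d(x,x_j)<K\sigma(x).\tag{3}$$
If $\sigma(x)<\sigma_i$, then $j\ne i$, and so $K\sigma_i\le\mathsf d(x_i,x_j)\le\mathsf d(x_i,x)+K\sigma(x)$. Consequently
$$\sigma\ge c\sigma_i\quad\text{on }U_i.\tag{4}$$

*Step 2: the centres.* We will choose points $a_i\in B(x_i,3\sigma_i)$ and set $A=\{a_1,\dots,a_m\}$. For any such choice, (3) gives $\mathsf d(x,A)\le(K+3)\sigma(x)\le C\sigma(x)$ on $S$. Thus
$$\Gamma(x):=\phi(\sigma(x))-\phi(\mathsf d(x,A)/C)\ge0\qquad(x\in S).$$
We claim that $a_i$ can be chosen so that, whatever the other centres are,
$$\int_{U_i}\Gamma\,d\nu\ge\lambda.\tag{5}$$

Since $\sigma_i>\rho(x_i)$, there is a heavy ball $B_0=B(b_0,\sigma_i)$ containing $x_i$. If we take $a_i=b_0$, then (1), (4) and $c\ge1/C$ give
$$\int_{B_0}\Gamma\,d\nu\ge\int_{B_0}\big[\phi(c\sigma_i)-\phi(c\,\mathsf d(x,b_0))\big]d\nu=c^rW(b_0,\sigma_i)\ge c^r\lambda.\tag{6}$$
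For $r\le0$ this proves (5).

Let $r>0$. Let $\tau\le\sigma_i$ be the infimum of the radii of heavy balls meeting $B_0$. Choose such a ball $B_1=B(b_1,t_1)$ with $t_1\le\min\{\sigma_i,\tau+\delta\}$. Then $\mathsf d(b_1,x_i)\le3\sigma_i$ and $B_1\cap S\subset U_i$.

If $\sigma\ge t_1$ on $B_1$, take $a_i=b_1$. Then $\int_{B_1}\Gamma\,d\nu\ge W(b_1,t_1)>\lambda$, which proves (5).

Otherwise some $y\in B_1$ has $\rho(y)<t_1-\delta\le\tau$. So $y$ lies in a heavy ball $B_2$ of radius less than $\tau$. By the definition of $\tau$, this ball is disjoint from $B_0$. Moreover
$$B_2\subset B(b_0,5\sigma_i)\subset B(x_i,6\sigma_i),$$
and (1) gives $\nu(B_2)\phi(\sigma_i)>\lambda$. Take $a_i=b_0$. Since $5/C\le1/4$, we have $\Gamma\ge(c^r-4^{-r})\phi(\sigma_i)$ on $B_2\cap S$. Together with (6), this yields
$$\int_{U_i}\Gamma\,d\nu\ge(2c^r-4^{-r})\lambda .$$
For $r\ge1$, Bernoulli's inequality gives $c^r\ge11/17>5/8\ge(1+4^{-r})/2$. For $0<r<1$, concavity gives $c^r>(5/8)^r\ge(1+4^{-r})/2$. This proves (5) in all cases.

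*Step 3.* Summing (5) over $i$ and using $\Gamma\ge0$ gives
$$\phi(e_m/C)+\lambda m\le\int\phi(\rho+\delta)\,d\nu .$$
Bound the left side below by its infimum over $m$. Then let $\delta\downarrow0$ and use monotone convergence. ∎

Write $u_m=\phi(e_m/C)$.

**Lemma 3.** *Suppose $e_1>0$. Let $0\le k<n<m$ and $\theta=(m-n)/(m-k)$. Then*
$$\phi\big(e_n/(3C)\big)\le\theta u_k+(1-\theta)u_m .$$

*Proof.* Let $A_1=\{a_1,\dots,a_k\}$ and $A_2=\{b_1,\dots,b_m\}$, with repetitions allowed. Choose $I\subset\{1,\dots,m\}$ with $\#I=k$ that contains, for each $a_i$, the index of a nearest point of $A_2$.

Form a random set $A$ as follows. Take $A_1$ with probability $\theta$, and $\{b_j:j\in I\}$ otherwise. Then add the points indexed by a uniformly random $(n-k)$-element subset of the complement of $I$. We have $\#A\le n$, and each $b_j$ belongs to $A$ with probability at least $1-\theta$.

Fix $x$ and put $\alpha=\mathsf d(x,A_1)$ and $\beta=\mathsf d(x,A_2)$. Then:

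- $\mathsf d(x,A)\le\alpha$ with probability at least $\theta$;
- $\mathsf d(x,A)\le\beta$ with probability at least $1-\theta$;
- $\mathsf d(x,A)\le2\alpha+\beta\le3\max\{\alpha,\beta\}$ always, by the choice of $I$.

Use the third fact together with the first if $\alpha\le\beta$, and with the second otherwise. This gives
$$\mathbb E\,\phi\big(\mathsf d(x,A)/(3C)\big)\le\theta\,\phi(\alpha/C)+(1-\theta)\,\phi(\beta/C).$$
Integrate in $x$ and take the infimum over $A_1$ and $A_2$. ∎

*Proof of Theorem A.* By (2), the supremum defining $E_n$ lies in $[\phi(0),\phi(e_n)]$. So $E_n$ is well defined and $E_n\le e_n$.

For the other inequality we may assume $e_n>0$. Put $v=\phi(e_n/(3C))$ and
$$\lambda^*=\max\Big\{0,\ \sup_{m>n}\frac{v-u_m}{m-n}\Big\}.$$
This is finite by Lemma 1. Lemma 3 and $u_k\ge v$ give $\lambda^*\le(u_k-v)/(n-k)$ for $k<n$. Hence $u_m+\lambda^*(m-n)\ge v$ for all $m\ge0$. For $\lambda>\lambda^*$, the left inequality in (2) now gives
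$$\phi(R(\lambda))-n\lambda\ge v-n(\lambda-\lambda^*).$$
Letting $\lambda\downarrow\lambda^*$ yields $E_n\ge e_n/(3C)$. ∎

## 3. Proof of Theorem B

**Part (b).** For $b>0$ put
$$\xi_b(y)=\phi\big((b/y)^{1/\kappa}\big),\qquad \zeta_b(\lambda)=\phi\big((\gamma b\lambda)^{1/(\kappa+r)}\big).$$
The function $t\mapsto\phi(t)+\lambda bt^{-\kappa}$ attains its minimum where $t^{\kappa+r}=\kappa b\lambda$. The minimum value is $\phi(t)+t^r/\kappa=\zeta_b(\lambda)$. Substituting $y=bt^{-\kappa}$ gives
$$\zeta_b(\lambda)\le\xi_b(y)+\lambda y\qquad(y,\lambda>0),\tag{7}$$
with equality when $(b/y)^{(\kappa+r)/\kappa}=\kappa b\lambda$. Call such $y$ and $\lambda$ *paired*. Pairing is a decreasing bijection of $(0,\infty)$. Part (b) follows from four implications.

(i) Suppose $\limsup ne_n^\kappa<b$. For small $\lambda$, take $y$ paired with $\lambda$ and $n=\lfloor y\rfloor$. Then $e_n^\kappa\le b/y$. By (2), $\phi(R(\lambda))\le\xi_b(y)+\lambda y=\zeta_b(\lambda)$. That is, $\Theta(\lambda)\le b$.

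(ii) Suppose $\liminf\Theta>b$. For large $n$, take $\lambda$ paired with $n$. By (2), $\phi(e_n)\ge\zeta_b(\lambda)-\lambda n=\xi_b(n)$. That is, $ne_n^\kappa\ge b$.

(iii) Suppose $\Theta\le b$ on $(0,\lambda_0]$. For $\lambda\le\lambda_0$, (7) gives $\phi(R(\lambda))-n\lambda\le\xi_b(n)$. For $\lambda>\lambda_0$, (2) gives
$$\phi(R(\lambda))-n\lambda\le\phi(e_1)-(n-1)\lambda_0 .$$
Since $\xi_b(n)/n\to0$, this is also at most $\xi_b(n)$ for large $n$. Thus $nE_n^\kappa\le b$ for large $n$, and Theorem A gives $ne_n^\kappa\le(3C)^\kappa b$.

(iv) Suppose $ne_n^\kappa\ge C^\kappa b$ for $n\ge n_0$. By (2) and (7),
$$\phi(R(\lambda))\ge\min\{\phi(e_{n_0}/C),\ \zeta_b(\lambda)\}.$$
Since $e_{n_0}>0$, the minimum equals $\zeta_b(\lambda)$ for small $\lambda$. Then $\Theta(\lambda)\ge b$.

**Part (a).** The exceptional case says precisely that $r<0$ and $e_1=0$, and its conclusion is immediate. Assume we are not in that case.

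Compactness gives $e_n\to0$, and then (2) gives $R(\lambda)\to0$ as $\lambda\downarrow0$. Put
$$\underline D'=\liminf_{\lambda\downarrow0}\frac{\log\lambda}{\log R(\lambda)}-r .$$
Both $\underline D_r$ and $\underline D'$ are at least $\max\{0,-r\}$. For $\underline D_r$ and $r<0$, this follows from Lemma 1. For $\underline D'$ and $r>0$, note that $W(a,t)\le t^r/r$, so $R(\lambda)\ge(r\lambda)^{1/r}$. The remaining cases are trivial.

Let $\kappa>\max\{0,-r\}$. By the definitions, $\liminf ne_n^\kappa$ equals $\infty$ if $\kappa<\underline D_r$, and $0$ if $\kappa>\underline D_r$. Likewise, $\liminf\Theta$ equals $\infty$ if $\kappa<\underline D'$, and $0$ if $\kappa>\underline D'$. By (b), no $\kappa$ lies strictly between $\underline D_r$ and $\underline D'$, so they are equal. The same argument applies to the upper limits. ∎

## 4. Proof of Theorem C

The dimensions do not depend on the norm, so we use the maximum norm. Implicit constants may depend on $\nu,r,d$, and $t>0$ is small. Since $r>-\dim_\infty\nu$, there are $\eta,C_0>0$ with
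$$w(Q)\le\mathfrak J(Q)\le C_0|Q|^\eta .\tag{8}$$

The family $T_t=\{Q:\mathfrak J(Q)\ge t\}$ is finite and closed under taking parents. The maximal cubes outside $T_t$ form the optimal partition $P_t$. Hence
$$M(t)=\#P_t=1+(2^d-1)\#T_t .$$
Put $L=\log(1/t)$. By (8), $T_t$ meets only the first $O(L)$ generations. Therefore $\overline h_r<\infty$, and some single generation contains distinct cubes
$$Q_1,\dots,Q_k\in T_t\qquad\text{with }k\gtrsim M(t)/L .$$

Say that $Q$ is *near* a finite set $A$ if $\mathsf d(Q,A)<|Q|$. Each generation has at most $3^d\#A$ cubes near $A$. Write $V_m=e_m^r$ and $G(\lambda)=R(\lambda)^r$.

**The case $r>0$.** Here $\mathfrak J=w$, and (2) reads
$$\inf_m\,[C^{-r}V_m+r\lambda m]\le G(\lambda)\le\inf_m\,[V_m+r\lambda m].$$
Placing one point in each cube of $P_t$ gives $V_{M(t)}\le tM(t)$. Thus $G(t)\lesssim tM(t)$.

If $\#A\le m\le k/(2\cdot3^d)$, at least $k/2$ of the $Q_i$ are not near $A$. Each of them contributes at least $t$ to $\int\mathsf d(x,A)^r\,d\nu$, so $V_m\ge kt/2$. For larger $m$ we have $tm\gtrsim kt$. Therefore
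$$tM(t)/L\lesssim G(t)\lesssim tM(t).\tag{9}$$

**The case $r=-s<0$.** Now (2) reads
$$\sup_m\,[V_m-s\lambda m]\le G(\lambda)\le\sup_m\,[C^sV_m-s\lambda m].$$
Each $Q_i$ contains a cube with $w\ge t$. Placing a point in each of these cubes gives $V_k\ge kt$. Hence
$$G\big(t/(2s)\big)\ge kt/2\gtrsim tM(t)/L.\tag{10}$$

For the converse, let $\#A\le m$ and $x\in Q\setminus A$, where $Q\in P_t$. Among the dyadic cubes $Q'$ with $x\in Q'\subset Q$ that equal $Q$ or are near $A$, take the smallest. Its child containing $x$ is not near $A$, so $\mathsf d(x,A)\ge|Q'|/2$. By (8), $\nu$ has no atoms. Therefore
$$\begin{aligned}\int\mathsf d(x,A)^{-s}\,d\nu&\le2^s\Big(\sum_{Q\in P_t}w(Q)+\sum_{Q'\notin T_t,\ Q'\text{ near }A}w(Q')\Big)\\
&\le2^s\Big(tM(t)+3^dm\sum_{j\ge0}\min\{t,C_02^{-\eta j}\}\Big)\lesssim tM(t)+mtL .\end{aligned}$$
In particular $e_1>0$. For a sufficiently large constant $C_1$, it also follows that
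$$G(C_1tL)\lesssim tM(t).\tag{11}$$

**Conclusion.** Each argument $\lambda(t)$ of $G$ in (9)–(11) is continuous in $t$, tends to $0$, and satisfies $\log\lambda(t)\sim\log t$. Lower and upper limits as $\lambda\downarrow0$ can therefore be computed along any of them. It follows that $\underline h_r$ and $\overline h_r$ are the lower and upper limits of
$$1+\frac{\log G(\lambda)}{\log(1/\lambda)}=1-r\,\frac{\log R(\lambda)}{\log\lambda}.$$

Apply Theorem B(a). Finiteness of $\overline h_r$ gives $\underline D_r+r>0$ when $r<0$. Uniform grids give $\overline D_r\le d$. So $\underline h_r$ and $\overline h_r$ are the images of the two dimensions under $D\mapsto D/(D+r)$. This map is increasing for $r>0$ and decreasing for $r<0$, and its inverse is $\Delta_r$. For $r<0$ we also get $\underline h_r\ge d/(d+r)>1$. This proves Theorem C. ∎

Finally, we justify the remark in item 2 of the introduction. Let $0<\varepsilon<\eta$. If $w(Q)|Q|^{-\varepsilon}\ge t$, then (8) gives $|Q|^{\eta-\varepsilon}\ge t/C_0$. Hence $w(Q)\ge c_\varepsilon t^{\eta/(\eta-\varepsilon)}$ for some $c_\varepsilon>0$. Comparing the families $T_t$ for the two orders gives
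$$\underline h_r\le\underline h_{r-\varepsilon}\le\frac{\eta}{\eta-\varepsilon}\,\underline h_r .$$
Thus $\lim_{\varepsilon\downarrow0}\underline h_{r-\varepsilon}=\underline h_r$.

## 5. Proof of Theorem D

By [KN1, Theorem 1.3] and scaling, both limit formulas hold for bounded densities with compact support. For a density $g$ put $g_k=\min\{g,k\}\mathbf 1_{\{|x|\le k\}}$. Let $v_d$ be the volume of the unit ball. We use the bound
$$\Lambda\{x:\mathsf d(x,A)<t\}\le v_d\,t^d\,\#A.\tag{12}$$

**Part (b).** Put $s=-r$. For $\#A\le n$ and measurable $E$, (12) gives
$$\int_E\mathsf d(x,A)^{-s}\,dx\le\int_0^\infty\min\{\Lambda(E),v_dny^{-d/s}\}\,dy=p\,(v_dn)^{s/d}\Lambda(E)^{1/p}.\tag{13}$$
Write $V_n(g)=\sup_{\#A\le n}\int\mathsf d(x,A)^{-s}g\,dx$. Applying (13) to the level sets of $g-g_k$ gives
$$0\le n^{-s/d}\big(V_n(g)-V_n(g_k)\big)\le p\,v_d^{s/d}\,\|g-g_k\|_{p,1}.$$
The right side tends to $0$ as $k\to\infty$, by dominated convergence. The bounded case and homogeneity give $n^{-s/d}V_n(g_k)\to\mathfrak c_r^{-s}\|g_k\|_{L^p}$ as $n\to\infty$. Also $\|g_k\|_{L^p}\uparrow\|g\|_{L^p}\le\|g\|_{p,1}$. The formula follows.

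Equality holds in (13) when $n=1$, $A=\{0\}$ and $E$ is a ball centred at $0$. So the symmetric decreasing rearrangement $g^*$, taken with respect to the given norm, satisfies
$$\int|x|^{-s}g^*\,dx=p\,v_d^{s/d}\|g\|_{p,1}.$$
If this is infinite, all errors $e_{n,r}(g^*\Lambda)$ vanish. For $g\in L^p$ the formula would give a positive limit, so it fails.

**Part (a).** Put $\omega(x)=\log(1+|x|)$. Splitting according to whether $g\ge(1+|x|)^{-4d}$ gives
$$g\log^+(1/g)\le4d\,\omega g+(1+|x|)^{-2d}.$$
So $H(\nu)$ is well defined and greater than $-\infty$.

We need auxiliary sets in the spirit of Pierce's lemma (see [GL1, Section 6]). Let $Y_m$ consist of the origin and, for each $j\ge1$, a regular grid of $\lfloor(m2^{-j})^{1/d}\rfloor^d$ points in $[-2^j,2^j]^d$. Then $\#Y_m\le m$. On the $j$-th cube, $\mathsf d(x,Y_m)\lesssim2^j(2^j/m)^{1/d}$; if that grid is empty, the origin gives this bound. Hence
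$$\mathsf d(x,Y_m)\le C_2\,m^{-1/d}(1+|x|)^2\qquad(x\in\mathbb R^d).\tag{14}$$

*Suppose $H(\nu)<\infty$.* Fix $\varepsilon\in(0,1)$ and put $n'=n+\lceil\varepsilon n\rceil\le2n$. For $\#A\le n$ let
$$A'=A\cup Y_{\lceil\varepsilon n\rceil},\qquad \psi=-\log\big(n^{1/d}\,\mathsf d(\cdot,A')\big).$$
By (14) and (12), uniformly in $n$ and $A$,
$$\psi\ge-C_\varepsilon-2\omega,\qquad \int_{\{\psi>0\}}\mathrm e^{\psi/2}\,dx\le4v_d.\tag{15}$$
For $y,u\ge0$ and $\beta>0$ we have $yu\le\beta\mathrm e^{y/2}+2u\log^+(2u/\beta)$. So every measurable $u\ge0$ satisfies
$$\int|\psi|u\,dx\le4v_d\beta+\int u\,\big[2\log^+(2u/\beta)+C_\varepsilon+2\omega\big]\,dx .$$

Let $\hat g_k=g_k/\int g_k$ and take $u=|g-\hat g_k|$. This tends to $0$ almost everywhere and is at most $g$ for large $k$. Dominated convergence, followed by $\beta\downarrow0$, shows that
$$\delta_k:=\sup_{n,A}\int|\psi|\,|g-\hat g_k|\,dx\longrightarrow0 .$$
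Both $g$ and $\hat g_k$ are probability densities, and $\mathsf d(\cdot,A')\le\mathsf d(\cdot,A)$. Hence
$$e_{n',0}(g\Lambda)\le\mathrm e^{\delta_k}e_{n,0}(\hat g_k\Lambda),\qquad e_{n',0}(\hat g_k\Lambda)\le\mathrm e^{\delta_k}e_{n,0}(g\Lambda).$$
Since $|g_k\log g_k|\le|g\log g|$, we also have $H(\hat g_k\Lambda)\to H(\nu)$. Now let $n\to\infty$, using the bounded case and the monotonicity of the errors in $n$. Then let $k\to\infty$, and finally $\varepsilon\downarrow0$. This proves the formula.

*Suppose $H(\nu)=\infty$.* Let $\mathcal Q$ be a finite family of disjoint cubes of positive mass. Take $Y_n$ together with a regular grid of $\lfloor(n\nu(Q))^{1/d}\rfloor^d$ points in each $Q\in\mathcal Q$. This gives
$$\limsup_{n\to\infty}\log\big(n^{1/d}e_{2n,0}\big)\le C_3+2\int\omega\,d\nu-\frac1d\sum_{Q\in\mathcal Q}\nu(Q)\log\frac{\nu(Q)}{\Lambda(Q)},$$
with $C_3$ independent of $\mathcal Q$. It suffices to show that these sums are unbounded above.

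Suppose they are bounded. Let $f_j=\nu(Q)/\Lambda(Q)$ on each dyadic cube $Q\subset\mathbb R^d$ of side $2^{-j}$. Then $\sup_j\int f_j\log^+f_j\,dx<\infty$. So $(f_j)$ is a uniformly integrable martingale on every dyadic unit cube. It follows that $\nu=g\Lambda$ with $f_j\to g$ almost everywhere. Fatou's lemma gives $H(\nu)<\infty$, a contradiction. ∎

*Remark.* In [KN1] the case $r=0$ is obtained by letting $r\uparrow0$, which uses $\mathfrak c_r\to\mathfrak c_0$. This continuity follows from (15). On the unit cube, (15) gives $s^{-1}\log\int\mathrm e^{s\psi}\le\int\psi+O_\varepsilon(s)$ for $0<s\le1/4$. Hence
$$(1+\varepsilon)^{-1/d}\,\mathrm e^{-O_\varepsilon(s)}\,\mathfrak c_0\le\mathfrak c_{-s}\le\mathfrak c_0 .$$

## 6. Examples

These examples show that each of the gaps in items 1–4 of the introduction actually occurs.

**Example 1: the bounds involving $\underline F_r$ are not exact.** Fix $0<a<b\le1$. Let $z$ be piecewise linear with $z(0)=0$ and slopes $a$ and $b$, such that $z(j)/j$ has lower limit $a$ and upper limit $b$. Construct $\nu$ on the unit interval as follows. At generation $j$, split each mass equally between the two halves if $\lfloor z(j)\rfloor>\lfloor z(j-1)\rfloor$. Otherwise give it to the left half.

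Generation $j$ then has $2^{\lfloor z(j)\rfloor}$ intervals of equal positive mass, and $\dim_\infty\nu=a$. Let $r>-a$, $r\neq0$. On these intervals $\mathfrak J\asymp2^{-z(j)-rj}$, and $M(2^{-z(j)-rj})\asymp2^{z(j)}$. Theorem C gives $\underline D_r=a$ and $\overline D_r=b$.

The count in the definition of $\underline F_r$ vanishes infinitely often if $\alpha<b+r$. It is always at most $2^{\lfloor z(j)\rfloor}$, with equality for large $j$ if $\alpha>b+r$. Thus
$$\underline F_r=\frac a{b+r}<\underline h_r .$$
For negative $r\ge a-b$ we even have $\underline F_r\le1$, so the upper bound of [KN1] does not apply.

For the next two examples, let $J_k=(2^{-k},2^{-k+1}]$ for $k\geq1$. Let $I_k$ be the concentric interval of length $\ell_k\le2^{-k}/3$. Spread mass $2^{-k}$ uniformly on $I_k$. Given $A$ with $\#A\le n$, put $n_k=\#(A\cap J_k)$. At most $n$ of the $n_k$ are nonzero, and points outside $J_k$ have distance at least $2^{-k}/3$ from $I_k$.

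**Example 2: order zero without a Frostman condition.** Take $\ell_k=\frac13\,2^{-k}\exp(-b2^k/k)$ with $b>0$. By (12),
$$-\int_{I_k}\log\mathsf d(x,A)\,d\nu\le2^{-k}\big(O(k)+\log n\big)+\frac bk\,\mathbf 1\{n_k\ge1\}.$$
Summing gives $-\log e_{n,0}\le(1+b)\log n+O(1)$. Conversely, place $\lceil n2^{-k}\rceil$ equally spaced points in $I_k$ for each $k\le n$. This gives $-\log e_{2n,0}\ge(1+b)\log n-O(1)$. So all errors are positive and
$$D_0=\frac1{1+b}.$$

On $I_k$, the dyadic mass drops below $t$ by generation $k$ if $2^{-k}<t$. Otherwise it does so by generation $1+\log_2(1/(t\ell_k))$. Hence $\mathcal L(t)\le\log_2(1/t)+O(\log\log(1/t))$. The formula of [KN3] would therefore give a value of at least $1$, whereas Theorem B applies to this measure.

**Example 3: the critical order.** Fix $0<s<1$ and $0\le\theta<1-s$. Take $\ell_k=c\,(2^{-k}k^\theta)^{1/s}$ with $c>0$ small. One point in each of $I_1,\dots,I_n$ gives $e_{n,-s}^{-s}\gtrsim n^{1-\theta}$. Conversely, (13) and Hölder's inequality give
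$$\int\mathsf d(x,A)^{-s}d\nu\lesssim1+\sum_kk^{-\theta}n_k^s\le1+n^s\Big(\sum_{k\le n}k^{-\theta/(1-s)}\Big)^{1-s}\lesssim n^{1-\theta}.$$
The case $n=1$ shows $\dim_\infty\nu\ge s$, and the intervals $I_k$ show $\dim_\infty\nu\le s$. So $-s$ is the critical order, and
$$D_{-s}=\frac s{1-\theta}.$$
This takes every value in $[s,1)$ as $\theta$ varies. For every $\theta$, the density lies in $L^q$ for all $q<1/(1-s)$. Hence $D_r=1$ for all $r>-s$, by [KN1, Theorem 1.3]. Thus the critical dimension, which Theorem B computes, is not determined by the dimensions of the other orders.
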